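\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,enumitem}
\usepackage[T1]{fontenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\renewcommand{\rho}{\varrho}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Oe}{\Omega_\eps}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Global regularity and Darcy's law for the compressible Navier-Stokes equations in general porous media}
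\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a viscous, compressible and heat-conducting fluid in a three-dimensional porous medium with pores of size $\eps$ and isothermal walls. The pore space is uniformly smooth and connected, but need not be periodic, and the equation of state is any thermodynamically stable one. We prove that a unique strong solution exists for all time if the initial state is free of vacuum and is close to rest on the scale of a single pore. The threshold is independent of $\eps$, and the macroscopic variation of the density may be arbitrarily large. As $\eps\to0$ we obtain Darcy's law, and the density converges uniformly, away from the initial time, to the solution of a porous medium equation. The result covers the isentropic equations for every adiabatic constant $\gamma\geq1$, as well as the ideal gas. The main tool is an estimate of De Giorgi-Nash type for the compressible Navier-Stokes equations which holds down to the pore scale.
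\end{abstract}

\section{Introduction}

A gas moving through a porous rock obeys the compressible Navier-Stokes equations in the pores. On the scale of the sample it is described by Darcy's law and the porous medium equation, a model which goes back to Leibenzon and Muskat, see \cite{Vazquez}. The task of homogenization is to deduce the second description from the first when the relative size $\eps$ of the pores tends to zero.

For incompressible fluids this was achieved by Tartar \cite{Tartar}. His result was extended to a connected solid matrix by Allaire \cite{Allaire}, to non-stationary flows by Mikeli\'c \cite{Mikelic}, and to random media by Beliaev and Kozlov \cite{BK}. Regularity estimates which are uniform in $\eps$ were proved by Shen \cite{Shen} for the stationary Stokes equations in periodic media.

For compressible fluids with pressure $p=a\rho^\gamma$, the known results depend on the adiabatic constant $\gamma$ and on the order $\eps^\lambda$ of the inertial terms. Masmoudi \cite{Masmoudi} derived the porous medium equation for $\gamma\geq3$ and $\lambda=4$. Feireisl, Novotn\'y and Takahashi \cite{FNT} treated heat-conducting fluids, under constitutive assumptions which exclude the ideal gas. H\"ofer, Ne\v{c}asov\'a and Oschmann \cite{HNO} obtained convergence rates for $\gamma\geq2$ when the limit is regular. Recently, Gahn, Bhandari, Ne\v{c}asov\'a and Neuss-Radu \cite{GBNN} reached $\gamma>\frac95$, for $\lambda>1+\frac3\gamma$ and conservative forces, by two-scale convergence. The range $\gamma>\frac32$ is covered by H\"ofer, Kowalczyk and Schwarzacher \cite{HKS}, but in a regime where the limit is incompressible.

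All these works on compressible fluids concern weak solutions in periodic domains. Those with a compressible limit do not reach the values $1\le\gamma\le\frac53$ of real gases, and the importance of lowering $\gamma$ is stressed in \cite{HNO}. The gap is even wider for $\lambda=2$, which is the scaling of a fixed gas in pores of a fixed size, observed in a larger and larger sample. There the results above need $\gamma\geq3$.

In the present paper we remove the restriction on the pressure law, and also the assumption of periodicity, for all $\lambda\geq2$. We do so by showing that the microscopic flow is regular. Theorem \ref{thm:global} states that the full Navier-Stokes-Fourier system has a global strong solution whose density is bounded, bounded away from zero and H\"older continuous above the pore scale, uniformly in $\eps$. The classical global existence theorems of Matsumura and Nishida \cite{MN} and of Valli and Zaj\k{a}czkowski \cite{VZ} require data close to one equilibrium in the whole domain. Here this is only required within each pore, so that every fixed smooth density profile in the admissible range is allowed once $\eps$ is small. Theorem \ref{thm:darcy} then gives Darcy's law, with a permeability which depends only on the geometry. For the ideal gas the limit is Leibenzon's equation. Our theorems do not contain the earlier ones, since we exclude vacuum, require $H^2$ data and a time-independent potential force, and do not treat $1<\lambda<2$.

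The proof of regularity has three parts. First, we localize the energy method of \cite{MN} and bound the higher norms of the solution in a pore by the dissipation nearby. Second, we prove that the dissipation cannot concentrate in a few pores. For this we use the compactness method of Avellaneda and Lin \cite{AL}, which was applied to Darcy's law in \cite{Shen}. In our setting there is no cell problem. Instead, the balance of free energy forces every blow-up limit of the density to solve some uniformly parabolic scalar equation with measurable coefficients, to which the theorem of Nash and Moser \cite{Nash,Moser} applies. Third, we prove an approximate maximum principle for the density by means of exponential entropies. Its errors are summable over dyadic time intervals because of the second part. The permeability is finally constructed by adapting the $H$-convergence method of Murat and Tartar \cite{MT}.

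\medskip\noindent
{\bf Notations.} We write $B_R(z)$ for a ball in $\R^3$, $Q_R(t,z):=(t-R^2,t)\times B_R(z)$, $Q_R:=Q_R(0,0)$ and $\langle x\rangle:=(1+|x|^2)^{1/2}$. Mean values are denoted by $\fint$. Functions with zero trace are extended by zero. For a function $f$ on an open set $D$ and a weight $\zeta>0$ we set
\[
[f]_m:=\sup_{z\in\R^3}\|f\|_{H^m(D\cap B_1(z))},\qquad \|f\|_m^2:=\sum_{i\le m}\int_D\zeta|\nabla^if|^2dx .
\]
The weight is called \emph{moderate} if $\zeta(x)\le e^{1+|x-y|}\zeta(y)$ for all $x,y\in D$. Unless stated otherwise, the positive constants $c$ and $C$ depend only on the quantities $\Omega,\Lambda,p,e,\mu,\eta,k,F,w_\pm$ introduced below.

\medskip\noindent
{\bf Paper organization.} Section \ref{sec:model} contains the model and the main results. The estimates on the pore scale are derived in Section \ref{sec:apriori}. In Section \ref{sec:compact} we prove the large-scale estimates and global existence, and in Section \ref{sec:macro} we pass to the limit. Appendix \ref{sec:app} collects the functional inequalities that we use.

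\section{The microscopic model and the main results}\label{sec:model}

\subsection{Microscopic model}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain, let $\Lambda\geq1$ and $0<\eps<1$.

\begin{definition}[Pore spaces]
An open set $\Oe\subset\Omega$ is a pore space if $D:=\eps^{-1}\Oe$ has the following properties.
\begin{enumerate}[label=\textnormal{(G\arabic*)}]
\item $D=\{d>0\}$ for a function $d$ with $\|d\|_{C^4(\R^3)}\le\Lambda$ and $d+|\nabla d|\geq\Lambda^{-1}$ on $\overline D$.
\item For every $x\in\eps^{-1}\Omega$ the ball $B_\Lambda(x)$ meets $\partial D$.
\item Any $x,y\in D$ are joined by a curve in $D$ of length at most $\Lambda(1+|x-y|)$.
\end{enumerate}
\end{definition}

The usual periodic perforation of a smooth domain by smooth obstacles is an example. Disordered arrangements of obstacles and a connected solid matrix are allowed as well. In $(0,\infty)\times\Oe$ we consider the equations
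\begin{subequations}\label{micro}
\begin{align}
\partial_t\rho_\eps+\dv(\rho_\eps u_\eps)&=0,\label{micro-a}\\
\eps^\lambda\rho_\eps(\partial_tu_\eps+u_\eps\cdot\nabla u_\eps)-\eps^2\dv\Ss(\nabla u_\eps)+\nabla p(\rho_\eps,\theta_\eps)&=\rho_\eps\nabla F,\label{micro-b}\\
\rho_\eps e_\theta\,(\partial_t\theta_\eps+u_\eps\cdot\nabla\theta_\eps)+\theta_\eps p_\theta\dv u_\eps-\eps^{2-\lambda}k\Delta\theta_\eps&=\eps^2\Ss(\nabla u_\eps):\nabla u_\eps,
\end{align}
\end{subequations}
with $u_\eps=0$ and $\theta_\eps=1$ on $\partial\Oe$, and with initial data $(\rho_{\eps,0},u_{\eps,0},\theta_{\eps,0})$. Here $\lambda\geq2$, $F\in C^2(\overline\Omega)$, $k>0$ and
\[
\Ss(\nabla u)=\mu\big(\nabla u+\nabla u^\top-\tfrac23\dv u\,\mathbb I\big)+\eta\dv u\,\mathbb I,\qquad\mu>0,\ \eta\geq0 .
\]
The factor $\eps^{2-\lambda}$ keeps the Prandtl number fixed. The pressure $p(\rho,\theta)$ and the internal energy $e(\rho,\theta)$ belong to $C^4((0,\infty)^2)$. We only assume thermodynamic stability and Maxwell's relation,
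\begin{equation}\label{eos}
p_\rho>0,\qquad e_\theta>0,\qquad\rho^2e_\rho=p-\theta p_\theta ,
\end{equation}
and we put $P(\rho):=p(\rho,1)$ and $h(\rho):=\int_1^\rho s^{-1}P'(s)\,ds$.

\begin{remark}\label{rem:baro}
The ideal gas $p=a\rho\theta$, $e=c_v\theta$ satisfies \eqref{eos}. So does $p=P(\rho)$, $e=\theta+\int_1^\rho s^{-2}P(s)ds$ for every $P\in C^4$ with $P'>0$. In the latter case \eqref{micro-a} and \eqref{micro-b} decouple from the temperature. For $P=a\rho^\gamma$ they are the isentropic equations studied in \cite{GBNN,HNO,Masmoudi}.
\end{remark}

\begin{definition}[Strong solutions]
A strong solution on $[0,T]$ is a solution of \eqref{micro} with $\inf\rho_\eps>0$, $\inf\theta_\eps>0$ and
\begin{gather*}
\rho_\eps\in C([0,T],H^2),\qquad(u_\eps,\theta_\eps-1)\in C([0,T],H^2\cap H^1_0)\cap L^2((0,T),H^3),\\
\partial_t\rho_\eps\in C([0,T],H^1),\qquad\partial_t(u_\eps,\theta_\eps)\in C([0,T],L^2)\cap L^2((0,T),H_0^1).
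\end{gather*}
\end{definition}

We always take $\rho_{\eps,0}\in H^2(\Oe)$ and $(u_{\eps,0},\theta_{\eps,0}-1)\in H^2\cap H^1_0(\Oe)$, with density and temperature bounded away from zero. For fixed $\eps$ there is then a unique strong solution on a time interval whose length depends on the data only through their $H^2$ norms and these lower bounds, see \cite[Section 2]{VZ}.

The distance from a state of rest on the pore scale is measured by
\[
N_\eps(\rho,u,\theta):=\sup_{z\in\R^3}\Big(\|\nabla\hat\rho\|_{H^1(D\cap B_1(z))}+\|\eps\hat u\|_{H^2(D\cap B_1(z))}+\|\hat\theta-1\|_{H^2(D\cap B_1(z))}\Big),\qquad\hat f(y):=f(\eps y).
\]
We fix numbers $w_-\le w_+$ such that $[w_-+\min F,\,w_++\max F]\subset h((0,\infty))$, and we assume
\begin{equation}\label{data}
w_-\le h(\rho_{\eps,0})-F\le w_+\quad\text{in }\Oe,\qquad N_\eps(\rho_{\eps,0},u_{\eps,0},\theta_{\eps,0})\le\delta .
\end{equation}
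The first condition places the density between two hydrostatic profiles without vacuum. If $F=0$, or if the gas is ideal, it only says that the density lies between two arbitrary positive constants.

\subsection{Main results}

\begin{theorem}[Global regularity]\label{thm:global}
There are $\alpha,\delta_0\in(0,1)$, $C>0$ and a compact interval $I\subset(0,\infty)$, depending only on $\Omega,\Lambda,p,e,\mu,\eta,k,F,w_\pm$, with the following property. Let $\lambda\geq2$ and $\eps\le\delta\le\delta_0$, let $\Oe$ be a pore space, and assume \eqref{data}. Then \eqref{micro} has a unique strong solution on $[0,\infty)$. Its density takes values in $I$. With $r_\eps(t):=\min\{1,(t+\eps^2/\delta^2)^{1/2}\}$ it satisfies, for $0\le t'\le t$ and $x,x'\in\Oe$,
\begin{gather}
w_--C\delta^{\alpha/2}\le h(\rho_\eps)-F\le w_++C\delta^{\alpha/2},\label{main-max}\\
N_\eps(\rho_\eps,u_\eps,\theta_\eps)(t)\le C\Big(\frac{\eps}{r_\eps(t)}\Big)^\alpha,\label{main-N}\\
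|\rho_\eps(t,x)-\rho_\eps(t',x')|\le C\Big(\frac{\eps+|x-x'|+|t-t'|^{1/2}}{r_\eps(t)}\Big)^\alpha.\label{main-holder}
\end{gather}
\end{theorem}

The macroscopic model, with porosity $\phi$ and permeability $K$, reads
\begin{equation}\label{macro}
\begin{gathered}
\phi\,\partial_t\rho_0+\dv(\rho_0u_0)=0,\qquad\mu u_0=K\big(\rho_0\nabla F-\nabla P(\rho_0)\big)\qquad\text{in }(0,\infty)\times\Omega,\\
\rho_0u_0\cdot n=0\quad\text{on }(0,\infty)\times\partial\Omega,\qquad\rho_0(0)=\rho_{0,0}.
\end{gathered}
\end{equation}
By a weak solution we mean a function $\rho_0$ which lies between two positive constants, belongs to $L^2((0,T),H^1(\Omega))$ for all $T$, and satisfies, with $u_0$ given by Darcy's law,
\begin{equation}\label{weak}
\int_0^\infty\!\!\int_\Omega\rho_0(\phi\,\partial_t\xi+u_0\cdot\nabla\xi)\,dxdt+\int_\Omega\phi\rho_{0,0}\,\xi(0)\,dx=0\qquad\text{for all }\xi\in C_c^\infty([0,\infty)\times\overline\Omega).
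\end{equation}

\begin{theorem}[Darcy's law]\label{thm:darcy}
Let $\Oe$ be pore spaces along a sequence $\eps\to0$. There are a subsequence, a function $c\le\phi\le1$ and a symmetric matrix field $c\,\mathbb I\le K\le C\,\mathbb I$, which depend only on the domains, such that $\chi_{\Oe}\overset{*}{\rightharpoonup}\phi$ in $L^\infty(\Omega)$ and the following holds. Let $\lambda\geq2$, assume \eqref{data} with $\delta=\delta_0$, and let $\chi_{\Oe}\rho_{\eps,0}\overset{*}{\rightharpoonup}\phi\rho_{0,0}$. Then for every $t_0>0$
\[
\sup_{[t_0,\infty)\times\Oe}\big(|\rho_\eps-\rho_0|+|\theta_\eps-1|\big)\to0,\qquad u_\eps\rightharpoonup u_0\quad\text{in }L^2((0,\infty)\times\Omega),
\]
where $(\rho_0,u_0)$ is the unique weak solution of \eqref{macro}.

Suppose that $\Oe$ coincides on each compact subset of $\Omega$, for small $\eps$, with $\eps E$ for a fixed $\mathbb Z^3$-periodic set $E$. Then no subsequence is needed. With $Y_f=E\cap(0,1)^3$ we have $\phi=|Y_f|$ and $Ke_i=\int_{Y_f}W^idy$, where $(W^i,\pi^i)$ is the periodic solution of
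\begin{equation}\label{cell}
-\Delta W^i+\nabla\pi^i=e_i,\quad\dv W^i=0\quad\text{in }E,\qquad W^i=0\quad\text{on }\partial E.
\end{equation}
\end{theorem}

For the ideal gas and $F=0$, the system \eqref{macro} is Leibenzon's equation $2\mu\phi\,\partial_t\rho_0=a\dv(K\nabla\rho_0^2)$.

\begin{remark}\
\begin{enumerate}[label=(\roman*)]
\item Let $\rho_{\eps,0}=\rho_{0,0}$, $u_{\eps,0}=d(\cdot/\eps)U$ and $\theta_{\eps,0}=1$, with $\rho_{0,0},U\in C^2(\overline\Omega)$ of any size. Then $N_\eps=O(\eps)$, so the second condition in \eqref{data} holds for small $\eps$. Moreover, every measurable $\rho_{0,0}$ with $w_-\le h(\rho_{0,0})-F\le w_+$ is a limit of admissible data. It suffices to mollify $h(\rho_{0,0})-F$ on a scale which is a large multiple of $\eps$.
\item Our solutions satisfy $\nabla\rho_\eps,\nabla^2u_\eps\in L^2((0,T),L^6)$. In the isentropic case with $\gamma>\frac32$, the weak-strong uniqueness theorem of \cite{FJN} therefore shows that every finite energy weak solution with the same data coincides with them.
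\end{enumerate}
\end{remark}

\section{A priori estimates}\label{sec:apriori}

In Sections \ref{sec:apriori} and \ref{sec:compact} we work on $D=\eps^{-1}\Oe$. We set
\[
(\rho,v,\theta)(t,x):=(\rho_\eps,\eps u_\eps,\theta_\eps)(\eps^2t,\eps x),\qquad\vartheta:=\theta-1,\qquad\Phi(x):=F(\eps x),\qquad\kappa:=\eps^{\lambda-2}\in(0,1].
\]
With $\dot f:=f_t+v\cdot\nabla f$, $\mu':=\eta+\mu/3$ and $\cL:=\mu\Delta+\mu'\nabla\dv$, the equations become
\begin{subequations}\label{sys}
\begin{align}
\dot\rho+\rho\dv v&=0,\label{mass}\\
\kappa\rho\dot v-\cL v+\nabla p&=\rho\nabla\Phi,\label{mom}\\
\kappa b\,\vartheta_t-k\Delta\vartheta&=\kappa g,\label{heat}
\end{align}
\end{subequations}
where $b:=\rho e_\theta$ and $g:=\Ss(\nabla v):\nabla v-\theta p_\theta\dv v-b\,v\cdot\nabla\vartheta$. Note that $|\nabla\Phi|+|\nabla^2\Phi|\le C\eps$. We use the quantities
\begin{gather*}
w:=h(\rho)-\Phi,\qquad V:=(v,\kappa^{-1/2}\vartheta),\qquad N(t):=\sup_z\cN(t,z),\\
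\cN(t,z):=\|\nabla\rho(t)\|_{H^1(D\cap B_1(z))}+\|v(t)\|_{H^2(D\cap B_1(z))}+\|\vartheta(t)\|_{H^2(D\cap B_1(z))}.
\end{gather*}
Fix $\iota>0$ such that $[w_-+\min F-\iota,\,w_++\max F+\iota]\subset h((0,\infty))$, and let $I$ be the preimage of this interval under $h$. Let $\beta\in(0,1)$ be a small constant, which will be fixed in this section. We call a strong solution on $[0,T]$ \emph{controlled} if \eqref{data} holds with $\eps\le\delta\le\beta$, and
\[
\rho\in I\quad\text{and}\quad N\le\beta\qquad\text{on }[0,T].
\]
Until the proof of Theorem \ref{thm:global}, all solutions are controlled. No constant depends on $\eps,\delta,\kappa,T$ or on the particular pore space. For small $\beta$ we have $|v|+|\vartheta|\le C\beta\le\frac12$. The equations and the product estimates of Lemma \ref{lem:weighted} give, for every moderate weight,
\begin{equation}\label{timeder}
[\rho_t]_1\le CN,\qquad[\kappa\vartheta_t]_0\le CN,\qquad\|\rho_t\|_0\le C\|v\|_1,\qquad\|g\|_0\le C\|v\|_2 .
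\end{equation}

We begin with the balance of free energy.

\begin{lemma}\label{lem:energy}
There are functions $\cK,\cD$ and a vector field $\cR$ vanishing on $\partial D$ such that
\begin{equation}\label{energy}
\partial_t\cK+\dv\cR+\cD=-\rho v\cdot\nabla w
\end{equation}
and
\[
0\le\cK\le C(|v|^2+\vartheta^2),\qquad|\cR|\le C|V|(|V|+|\nabla V|),\qquad c|\nabla V|^2\le\cD\le C|\nabla V|^2 .
\]
Further, if $H=H(\rho,x)$ satisfies $\partial_\rho H=f(w)$ with $f\in C^1$, then
\begin{equation}\label{entropy}
\partial_tH+\dv(f(w)\rho v)=f'(w)\,\rho v\cdot\nabla w .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Theta:=\int_1^\theta e_\theta(\rho,s)(1-s^{-1})ds$. By \eqref{eos} we have $\rho^2e_{\rho\theta}=-\theta p_{\theta\theta}$, and hence $\rho^2\Theta_\rho=p-P-\vartheta p_\theta$. Equations \eqref{mass} and \eqref{heat} yield
\[
\rho\dot\Theta=\frac\vartheta\theta\Big(\frac k\kappa\Delta\vartheta+\Ss:\nabla v\Big)-(p-P)\dv v .
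\]
We add \eqref{mom} multiplied by $v$. Since $\nabla P(\rho)-\rho\nabla\Phi=\rho\nabla w$ and
\[
\Ss:\nabla v=\mu|\nabla v|^2+\mu'(\dv v)^2+\mu\dv(v\cdot\nabla v-v\dv v),
\]
we obtain \eqref{energy} with $\cK=\rho(\frac\kappa2|v|^2+\Theta)$ and
\begin{align*}
\cR&=(\cK+p-P)v-\Ss v+\mu(v\cdot\nabla v-v\dv v)-\frac{k\vartheta}{\kappa\theta}\nabla\vartheta,\\
\cD&=\mu|\nabla v|^2+\mu'(\dv v)^2-\frac\vartheta\theta\,\Ss:\nabla v+\frac{k|\nabla\vartheta|^2}{\kappa\theta^2}.
\end{align*}
The bounds hold for small $\beta$. Identity \eqref{entropy} is \eqref{mass} multiplied by $f(w)$.
\end{proof}

In the rest of this section the weight is $\zeta(x)=e^{-a_0\langle x-z\rangle}$, with $z\in\R^3$ arbitrary. By the weighted Poincar\'e inequality we can fix $a_0\in(0,1)$ so small that $\langle-\cL U,\zeta U\rangle\geq c\|U\|_1^2$ for all $U\in H^1_0(D)$, and likewise for $\Delta$. Lemma \ref{lem:weighted} then gives
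\begin{equation}\label{elliptic}
\|v\|_2\le C\|\cL v\|_0,\qquad\|\vartheta\|_2\le C\|\Delta\vartheta\|_0 .
\end{equation}

The damping of the density comes from the following elliptic inequality. It is a form of the tangential and normal estimates of \cite{MN} which needs no charts. Let $\nu:=\nabla d$ and
\[
\partial_\nu:=\nu\cdot\nabla,\qquad Z_i:=(\nu\times\nabla)_i,\qquad Z_{3+i}:=d\,\partial_i\qquad(i=1,2,3).
\]
The fields $Z_1,\dots,Z_6$ are tangent to $\partial D$. Together with $\partial_\nu$ they span all directions, uniformly on $D$, because
\begin{equation}\label{span}
(d^2+|\nu|^2)\nabla=\nu\,\partial_\nu-\nu\times(\nu\times\nabla)+d^2\nabla .
\end{equation}
Let $\mathcal Y$ be the family of operators $\partial_i$, $Z_iZ_j$, $Z_i\partial_\nu$ and $\partial_\nu^2$.

\begin{lemma}\label{lem:static}
There are constants $A_Y>0$, $Y\in\mathcal Y$, such that for all $v\in H^3\cap H_0^1(D)$ and $q\in H^2(D)$, with $G:=-\cL v+\nabla q$,
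\[
\sum_{Y\in\mathcal Y}A_Y\int_D\zeta\,Yq\;Y\dv v\,dx\geq c\big(\|v\|_3+\|\nabla q\|_1\big)^2-C\big(\|G\|_1+\|v\|_2\big)^2 .
\]
\end{lemma}

\begin{proof}
Denote the integrals by $I_Y$, and put
\[
X:=\|v\|_3+\|\nabla q\|_1,\quad M:=\|G\|_1+\|v\|_2,\quad T_0:=\sum_{i,j}\|\nabla Z_iZ_jv\|_0,\quad T_1:=\sum_i\|Z_iv\|_2 .
\]
We have $\|\nabla q\|_0\le CM\le CX$, and thus $|I_{\partial_i}|\le CM^2$. Reordering the vector fields in a third derivative of $v$ or in a second derivative of $q$ causes an error of norm at most $CM$.

Let $Y=Z_iZ_j$. Then $Yv\in H_0^1(D)$ and $\|Yv\|_0\le CM$. Moreover $-\cL Yv+\nabla Yq=YG+G'$ in $H^{-1}(D)$, with $\|G'\|_0\le CX$. We test with $\zeta Yv$ and move one derivative from $YG$ to the test function. This gives $I_Y\geq\mu\|\nabla Yv\|_0^2-CMX$, so that
\begin{equation}\label{S0}
\sum_{i,j}I_{Z_iZ_j}\geq cT_0^2-CMX .
\end{equation}

Next we write $\cL=(\mu+\mu')\nabla\dv-\mu\curl\curl$ and multiply the equation by $\nu$:
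\[
(\mu+\mu')\partial_\nu\dv v-\partial_\nu q=\mu\sum_{l=1}^3Z_l(\curl v)_l-\nu\cdot G .
\]
We apply $Y'\in\{Z_1,\dots,Z_6,\partial_\nu\}$, multiply by $\zeta Y'\partial_\nu\dv v$, and obtain
\begin{equation}\label{normal}
I_{Y'\partial_\nu}\geq c\|Y'\partial_\nu\dv v\|_0^2-C\sum_l\|\nabla Y'Z_lv\|_0^2-CM^2 .
\end{equation}
Since $\|-\cL Z_iv+\nabla Z_iq\|_0\le CM$, the Stokes estimate \eqref{stokes} with $m=0$ and \eqref{span} give
\[
T_1\le C\Big(M+\sum_i\|\nabla Z_i\dv v\|_0\Big)\le C\Big(M+T_0+\sum_i\|Z_i\partial_\nu\dv v\|_0\Big).
\]
In the same way, \eqref{stokes} with $m=1$ gives $X\le C(M+T_1+\|\partial_\nu^2\dv v\|_0)$. Hence \eqref{normal} implies
\begin{equation}\label{S12}
\sum_iI_{Z_i\partial_\nu}\geq cT_1^2-CT_0^2-CM^2,\qquad I_{\partial_\nu^2}\geq cX^2-CT_1^2-CM^2 .
\end{equation}
We add the three inequalities in \eqref{S0} and \eqref{S12} with factors $A^2$, $A$ and $1$, where $A$ is large. We take $A_{\partial_i}=1$ and conclude by Young's inequality.
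\end{proof}

We can now bound the higher norms by the local dissipation.

\begin{proposition}\label{prop:pore}
If $\beta$ is small enough, then with $\Gamma(t,x):=e^{-c(t+|x|)}\chi_{\{t>0\}}$ and $V:=0$ for $t<0$,
\[
\cN(t,z)^2\le C\Big(\delta^2e^{-ct}+\eps^2+(\Gamma*|\nabla V|^2)(t,z)\Big)\qquad\text{for }0\le t\le T,\ z\in\R^3 .
\]
\end{proposition}

\begin{proof}
Put $\ell^2:=\|v\|_2^2+\|\nabla V\|_0^2+\eps^2$.

\emph{Step 1: Time derivatives.} We test \eqref{heat} with $\zeta\vartheta_t$. By \eqref{timeder} and $\kappa^{-1}\|\nabla\vartheta\|_0^2\le\ell^2$ we get
\begin{equation}\label{t1}
\frac d{dt}\|\nabla\vartheta\|_0^2+c\kappa\|\vartheta_t\|_0^2\le C\ell^2 .
\end{equation}
Differentiating \eqref{mom} and \eqref{heat} in time gives the following identities in $L^2((0,T),H^{-1}(D))$:
\[
\kappa(\rho v_t)_t-\cL v_t+\nabla p_t=\rho_t\nabla\Phi-\kappa(\rho v\cdot\nabla v)_t,\qquad\kappa(b\vartheta_t)_t-k\Delta\vartheta_t=\kappa g_t .
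\]
We test them with $\kappa\zeta v_t$ and $\kappa\zeta\vartheta_t$. For the first one, \eqref{timeder} and \eqref{products} yield
\[
\|p_t\|_0\le C(\ell+\|\vartheta_t\|_0),\qquad\|(\rho v\cdot\nabla v)_t\|_0\le C\beta(\ell+\|v_t\|_1),\qquad\int_D\zeta|\rho_t||v_t|^2\le C\beta\|v_t\|_1^2 .
\]
For the second one we use $[\kappa b_t]_0\le C\beta$ and
\[
|g_t|\le C\Big((1+|\nabla v|)|\nabla v_t|+(|\rho_t|+|\vartheta_t|+|v_t|)(|\nabla v|+|\nabla\vartheta|)+|v||\nabla\vartheta_t|\Big),
\]
which give
\[
\kappa\int_D\zeta|b_t|\vartheta_t^2+\int_D\zeta|g_t\vartheta_t|\le C\big(\ell+\|v_t\|_1+\beta\|\vartheta_t\|_1\big)\|\vartheta_t\|_1 .
\]
Since $\kappa\le1$, we obtain for small $\beta$
\begin{align}
\frac d{dt}\int_D\zeta\rho|\kappa v_t|^2+c\kappa\|v_t\|_1^2&\le C\big(\ell^2+\kappa\|\vartheta_t\|_0^2\big),\label{t2}\\
\frac d{dt}\int_D\zeta b|\kappa\vartheta_t|^2+c\kappa\|\vartheta_t\|_1^2&\le C\big(\ell^2+\kappa\|v_t\|_1^2\big).\label{t3}
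\end{align}
A positive combination of \eqref{t1}--\eqref{t3} gives a functional $E_1$, comparable to $\|\nabla\vartheta\|_0^2+\|\kappa v_t\|_0^2+\|\kappa\vartheta_t\|_0^2$, with
\begin{equation}\label{E1}
E_1'+cD_1\le C\ell^2,\qquad D_1:=\kappa\|v_t\|_1^2+\kappa\|\vartheta_t\|_1^2 .
\end{equation}

\emph{Step 2: The density.} Let $q:=P(\rho)$, $\pi:=\rho P'(\rho)$ and $X:=\|v\|_3+\|\nabla q\|_1$. Then
\[
\dot q+\pi\dv v=0,\qquad-\cL v+\nabla q=G:=\rho\nabla\Phi-\kappa\rho\dot v-\nabla(p-P).
\]
Since $p-P=\vartheta\int_0^1p_\theta(\rho,1+s\vartheta)ds$, we get from \eqref{elliptic} and \eqref{heat} that
\[
\|p-P\|_2\le C\|\vartheta\|_2\le C(\|\kappa\vartheta_t\|_0+\|v\|_2).
\]
Therefore $\|G\|_1^2\le C(D_1+\ell^2)$. For $Y\in\mathcal Y$ we have
\[
(Yq)\dot{}+\pi\,Y\dv v=r_Y:=[v\cdot\nabla,Y]q-[Y,\pi]\dv v .
\]
Each term of $r_Y$ is of one of two kinds. Either it is a product of $\nabla q$ or $\nabla\pi$ with a derivative of $v$ of order at most two, or it is a product of $\nabla^2q$ or $\nabla^2\pi$ with $v$ or $\nabla v$. Hence $\|r_Y\|_0\le C\beta\|v\|_3$ by \eqref{products}. We multiply by $\zeta Yq/\pi$ and integrate. This is justified by renormalization \cite{DL}, since $v\in L^2((0,T),W^{1,\infty})$ vanishes on $\partial D$. Using $|\dot\pi|\le C|\nabla v|$, we find
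\[
\frac12\frac d{dt}\int_D\frac\zeta\pi|Yq|^2+\int_D\zeta\,Yq\;Y\dv v\le C\int_D\zeta|Yq|\big(|r_Y|+|Yq|(|v|+|\nabla v|)\big)\le C\beta X^2 .
\]
By \eqref{span}, the functional $E_2:=\sum_YA_Y\int_D\zeta|Yq|^2/\pi$ is comparable to $\|\nabla q\|_1^2$, and hence to $\|\nabla\rho\|_1^2$. For small $\beta$, Lemma \ref{lem:static} gives
\begin{equation}\label{E2}
E_2'+cX^2\le C(D_1+\ell^2).
\end{equation}

\emph{Step 3: Conclusion.} Let $E:=AE_1+E_2$ with $A$ large. We combine \eqref{E1} and \eqref{E2}, and absorb $\|v\|_2^2\le C\|\nabla V\|_0X$. Since $E\le C(D_1+X^2+\|\nabla V\|_0^2)$, we arrive at
\[
E'+cE\le C\big(\|\nabla V\|_0^2+\eps^2\big).
\]
The equations at $t=0$ show that $E(0)\le C\delta^2$. Finally, \eqref{elliptic}, \eqref{mom} and \eqref{heat} give $\|v\|_2\le C(E^{1/2}+\eps+\beta\|v\|_1)$ and $\|\vartheta\|_2\le C(E^{1/2}+\|v\|_2)$. Thus $\cN(t,z)^2\le C(E(t)+\eps^2)$, and Gr\"onwall's lemma finishes the proof.
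\end{proof}

The constant $\beta$ is now fixed.

\section{Compactness results and global regularity}\label{sec:compact}

For $t<0$ we set $\rho(t):=\rho(0)$ and $V(t):=0$. Then $\partial_t(\chi_D\rho)+\dv(\rho v)=0$ in $(-\infty,T)\times\R^3$. We define
\[
r(t):=\min\big\{\eps^{-1},(\delta^{-2}+\max\{t,0\})^{1/2}\big\},\qquad\omega(R,t,z):=\Big(R^{-3}\int_{Q_R(t,z)}|\nabla V|^2\Big)^{1/2}.
\]
The function $r^2\geq1$ is nondecreasing and $1$-Lipschitz. Proposition \ref{prop:pore} implies
\begin{equation}\label{pore}
\cN^2\le C\big(r^{-2}+\Gamma*|\nabla V|^2\big)\qquad\text{in }(-\infty,T]\times\R^3 .
\end{equation}
The quantity $\omega$ controls the oscillation of the density on the scale $R$. We show first that it is bounded, and then that it decays like a power of $R/r$.

\subsection{Averaged bounds}

\begin{lemma}\label{lem:cacc}
For all $R\geq1$, $t\le T$ and $z\in\R^3$ it holds that $\omega(R,t,z)\le C$.
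\end{lemma}

\begin{proof}
We add \eqref{energy} and \eqref{entropy} with $f(w)=w$ and the bounded function $H=\int_1^\rho h(s)ds-\rho\Phi$. We multiply by $\zeta=e^{-a_1\langle(x-z)/R\rangle}$, where $0<a_1<1$, and integrate over $(\max\{0,t-R^2\},t)\times D$. Since $|\nabla\zeta|\le a_1\zeta/R$,
\[
c\iint\zeta|\nabla V|^2\le C\int_{\R^3}\zeta+Ca_1\iint\zeta\big(|V|^2+|\nabla V|^2+R^{-2}\big).
\]
For small $a_1$, the terms containing $V$ are absorbed by the weighted Poincar\'e inequality. The remaining terms are at most $CR^3$.
\end{proof}

Fix $0\le\psi\in C_c^\infty(B_1)$ with $\psi=1$ on $B_{1/2}$. For $z\in D$, let $\bar\rho_R(t,z)$ be the mean of $\rho(t)$ over $D$ with the weight $\psi((\cdot-z)/R)$.

\begin{lemma}\label{lem:avg}
Let $\alpha\in(0,1)$ and $M,R\geq1$. Suppose that $\omega(R,t',z')\le M(R/r(t'))^\alpha$ for all $t'\le T$ and $z'\in\R^3$. Let $t\le T$ and $n\geq1$ satisfy $2nR\le r(t)$, and put $\omega_*:=M(R/r(t))^\alpha$. Then, with $C$ independent of $\alpha$, $M$ and $n$,
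\begin{align}
\fint_{Q_{nR}(t-s,z)}|\nabla V|^2&\le C(1+s)R^{-2}\omega_*^2&&(s\geq0,\ z\in\R^3),\label{avg1}\\
\fint_{Q_{nR}(t,z)}\big(|V|^2+\chi_D|\nabla\rho|^2\big)&\le CR^{-2}\omega_*^2&&(z\in\R^3),\label{avg2}\\
\fint_{Q_{nR}(t,z)}\chi_D|\rho-\bar\rho_{nR}(t,z)|^2&\le Cn^2\omega_*^2&&(z\in D).\label{avg3}
\end{align}
\end{lemma}

\begin{proof}
We cover $Q_{nR}(t-s,z)$ by $Cn^5$ cylinders $Q_R(t',z')$ with $0\le t-s-t'\le n^2R^2$. For these we have $\frac34r(t)^2\le r(t')^2+s\le(1+s)r(t')^2$. This gives \eqref{avg1}. Estimate \eqref{avg2} follows from \eqref{avg1}, Lemma \ref{lem:geometry}(ii) and \eqref{pore}, because $r^{-1}\le CR^{-1}\omega_*$ on the time interval in question.

Let $t-n^2R^2<t'<t$. By Lemma \ref{lem:geometry}(i) and (v),
\[
\|\rho(t')-\bar\rho_{nR}(t',z)\|_{L^2(D\cap B_{nR}(z))}\le CnR\,\|\nabla\rho(t')\|_{L^2(D\cap B_{CnR}(z))}.
\]
The continuity equation gives $|\bar\rho_{nR}(t',z)-\bar\rho_{nR}(t,z)|\le CnR\fint_{Q_{nR}(t,z)}|v|$. Hence \eqref{avg3} follows from \eqref{avg2}.
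\end{proof}

\subsection{The De Giorgi-Nash estimate}

\begin{proposition}\label{prop:morrey}
There is $\alpha\in(0,1)$ such that every controlled solution satisfies
\[
\omega(R,t,z)\le C\Big(\frac R{r(t)}\Big)^\alpha\qquad\text{for all }R\geq1,\ t\le T,\ z\in\R^3 .
\]
\end{proposition}

\begin{proof}
Let $\alpha\in(0,1)$ and $\tau\in(0,\frac14)$. Both are chosen at the end, and the constants $c,C,C_n,\alpha_0$ below depend on neither.

\emph{Step 1: Choice of a scale.} Suppose that the assertion fails for this $\alpha$. We have $\omega(R,t,z)\le j^{3/2}\omega(j,t,z)$ for $1\le R\le j$. Therefore, for each $j\in\mathbb N$ there is a controlled solution with
\[
M_j:=\sup_{R\geq j,\ t\le T,\ z\in\R^3}\Big(\frac{r(t)}R\Big)^\alpha\omega(R,t,z)>j .
\]
The domain and the parameters $\eps,\delta,\kappa,T$ depend on $j$, which we mostly suppress. By Lemma \ref{lem:cacc}, $M_j$ is finite. We choose a point $(\tau R_j,t_j,z_j')$ at which half of the supremum is exceeded. With $r_j:=r(t_j)$ and $\omega_j:=M_j(R_j/r_j)^\alpha$ this means
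\begin{equation}\label{lower}
\omega(\tau R_j,t_j,z_j')\geq\tfrac12\tau^\alpha\omega_j .
\end{equation}
In particular $t_j>0$, and there is $z_j\in D\cap B_{\tau R_j}(z_j')$. By Lemma \ref{lem:cacc} the sequence $\omega_j$ is bounded. Consequently
\begin{equation}\label{scales}
R_j\to\infty,\qquad\eps_jR_j\le\frac{R_j}{r_j}\to0,\qquad\frac{R_j}{r_j\omega_j}=\frac1{M_j}\Big(\frac{R_j}{r_j}\Big)^{1-\alpha}\to0 .
\end{equation}

\emph{Step 2: Compactness.} We use the variables $s=(t-t_j)/R_j^2\le0$ and $y=(x-z_j)/R_j$. Let $O_j$ be the image of $\eps_j^{-1}\Omega$, and let $\chi_j$ be the characteristic function of the image of $D$. We pass to subsequences without mention. Since $\eps_jR_j\to0$, the sets $O_j$ either exhaust $O:=\R^3$, or they coincide on bounded sets, in fixed rotated coordinates, with uniformly Lipschitz epigraphs converging to an epigraph $O$. In both cases $0\in\overline O$. By Lemma \ref{lem:geometry}(i) we have $\chi_j\overset{*}{\rightharpoonup}\phi$, where $c\le\phi\le1$ in $O$ and $\phi=0$ outside. Set
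\[
\bar\rho_j:=\bar\rho_{R_j}(t_j,z_j),\qquad\sigma_j:=\frac{\rho-\bar\rho_j}{\omega_j},\qquad\tilde\sigma_j:=\frac{\tilde\rho-\bar\rho_j}{\omega_j},\qquad J_j:=\frac{R_j\rho v}{\omega_j},\qquad m_j:=\frac{R_j^2\cD}{\omega_j^2},
\]
where $\tilde\rho$ is the local average from Lemma \ref{lem:geometry}(iv). In the case of epigraphs we extend $\tilde\sigma_j$ by vertical reflection across the graph. We have
\begin{equation}\label{massj}
\partial_s(\chi_j\sigma_j)+\dv J_j=0 .
\end{equation}
For fixed $n$ and large $j$, Lemma \ref{lem:avg} applies with $R=R_j$ and $\omega_*=\omega_j$. Comparing \eqref{avg3} for $1$ and for $n$ shows that $|\bar\rho_{nR_j}(t_j,z_j)-\bar\rho_j|\le C_n\omega_j$. Together with Lemma \ref{lem:geometry}(iv) we obtain
\begin{equation}\label{boundsj}
\int_{Q_n}\Big(m_j+\frac{R_j^2|V|^2}{\omega_j^2}+|J_j|^2+\tilde\sigma_j^2+|\nabla\tilde\sigma_j|^2+R_j^2\chi_j|\sigma_j-\tilde\sigma_j|^2\Big)dyds\le C_n .
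\end{equation}
Hence $J_j\rightharpoonup J$, $\tilde\sigma_j\rightharpoonup\sigma$ and $\nabla\tilde\sigma_j\rightharpoonup\nabla\sigma$ in every $L^2(Q_n)$. Also $m_j\overset{*}{\rightharpoonup}m$ as Radon measures on $(-\infty,0)\times\R^3$. Note that $J=0$ outside $O$.

We now argue as in \cite[Lemma 5.1]{Lions}. Time averages of $\tilde\sigma_j$ converge strongly in $L^2(B_n)$, and $\chi_j$ does not depend on time. Thus $\chi_j\sigma_j\rightharpoonup\phi\sigma$. By \eqref{massj} and the Aubin-Lions lemma, this convergence is strong in $L^2((-n^2,0),H^{-1}(B_n))$. Pairing with $\xi\tilde\sigma_j$, where $\xi\in C_c^\infty(B_n)$, we get $\int_{Q_n}\xi\chi_j\sigma_j^2\to\int_{Q_n}\xi\phi\sigma^2$. Expanding the square gives
\begin{equation}\label{strong}
\chi_j(\sigma_j-\sigma)\to0\quad\text{in every }L^2(Q_n),\qquad\partial_s(\phi\sigma)+\dv J=0\quad\text{in }(-\infty,0)\times\R^3 .
\end{equation}

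Let $0\le\xi\in C_c((-\infty,0)\times O)$. Lemma \ref{lem:geometry}(ii) gives $\int\xi|J_j|^2\le C\int\xi m_j+o(1)$. By Lemma \ref{lem:geometry}(iv) and \eqref{pore}, on the support of $\xi$ we have
\[
|\nabla\tilde\sigma_j|^2\le CR_j^2\omega_j^{-2}\big(r_j^{-2}+\Gamma*|\nabla V|^2\big).
\]
The first term tends to zero by \eqref{scales}. The part of $\Gamma$ with $t+|x|>R_j^{1/2}$ contributes $o(1)$ in $L^1$ by \eqref{avg1}. The remaining part has bounded mass, and its support shrinks to the origin in the variables $(s,y)$. Hence also $\int\xi|\nabla\tilde\sigma_j|^2\le C\int\xi m_j+o(1)$. By lower semicontinuity,
\begin{equation}\label{coercive}
m\geq c\big(|J|^2+|\nabla\sigma|^2\big)\qquad\text{in }(-\infty,0)\times O .
\end{equation}

\emph{Step 3: The limit of the energy balance.} We continue $h'$ from $I$ to $\R$ continuously by constants. For a number $\sigma_*$ we define $\Psi_j$ by
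\[
\Psi_j''(\varsigma)=h'(\bar\rho_j+\omega_j\varsigma),\qquad\Psi_j(\sigma_*)=\Psi_j'(\sigma_*)=0 .
\]
Then $c\le\Psi_j''\le C$. As $\bar\rho_j$ and $\omega_j$ converge, we have $\Psi_j\to\Psi$ in $C^2_{\rm loc}(\R)$. The function $\Psi_j'(\sigma_j)$ differs from $(w+\Phi)/\omega_j$ by a constant. Thus \eqref{massj} and \eqref{energy} give
\begin{equation}\label{energyj}
\partial_s\Big(\chi_j\Psi_j(\sigma_j)+\frac{\cK}{\omega_j^2}\Big)+\dv\Big(\Psi_j'(\sigma_j)J_j+\frac{R_j\cR}{\omega_j^2}\Big)+m_j=\frac{R_j}{\omega_j}J_j\cdot\nabla_x\Phi+\mathfrak d_j
\end{equation}
in $(-\infty,0)\times\R^3$. Here $\mathfrak d_j$ is the measure with density $\omega_j^{-2}\cK|_{t=0}$ on the hyperplane $s=-t_j/R_j^2$.

By \eqref{boundsj}, the terms $\cK/\omega_j^2$ and $R_j\cR/\omega_j^2$ are $O(R_j^{-1})$ in $L^1(Q_n)$. The force term tends to zero by \eqref{scales}, since $|\nabla_x\Phi|\le C/r_j$. If $\mathfrak d_j$ charges $Q_n$, then $r_j^2\le\delta_j^{-2}+n^2R_j^2$. This implies $\delta_j\le2/r_j$ for large $j$, so the density of $\mathfrak d_j$ is at most $C(r_j\omega_j)^{-2}\to0$. With \eqref{strong} we conclude that
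\[
\partial_s(\phi\Psi(\sigma))+\dv(\Psi'(\sigma)J)=-m .
\]
On the other hand, we can mollify the equation in \eqref{strong} in time and multiply it by $\Psi'$ of the mollified $\sigma$. As $\phi$ does not depend on time, this shows that the left-hand side equals $\Psi''(\sigma)J\cdot\nabla\sigma$. Therefore \eqref{coercive} becomes
\begin{equation}\label{monotone}
-J\cdot\nabla\sigma\geq c\big(|J|^2+|\nabla\sigma|^2\big)\qquad\text{a.e. in }(-\infty,0)\times O .
\end{equation}

\emph{Step 4: H\"older continuity of the limit.} We put $A:=\mathbb I$ where $\nabla\sigma=0$, and elsewhere
\[
A:=\frac{J\otimes J}{-J\cdot\nabla\sigma}+\mathbb I-\frac{\nabla\sigma\otimes\nabla\sigma}{|\nabla\sigma|^2}.
\]
By \eqref{monotone} we have $c\,\mathbb I\le A\le C\,\mathbb I$ and $J=-A\nabla\sigma$. Hence $\sigma$ solves $\phi\,\partial_s\sigma=\dv(A\nabla\sigma)$ in $O$, with zero conormal derivative on $\partial O$. If $O$ is an epigraph, we flatten its boundary by a vertical shear and reflect evenly. This gives an equation of the same type in $\R^3$. By Theorem \ref{thm:nash} and \eqref{boundsj}, there is $\alpha_0\in(0,1)$ such that
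\begin{equation}\label{osc}
|\sigma-\sigma(0,0)|\le C\tau^{\alpha_0}\qquad\text{in }Q_{4\tau}\cap\{y\in O\}.
\end{equation}

\emph{Step 5: Contradiction.} We take $\sigma_*=\sigma(0,0)$. Let $\xi$ be a cut-off function supported in $(-16\tau^2,0]\times B_{4\tau}$, with $\xi=1$ on $Q_{2\tau}$ and $|\partial_s\xi|+|\nabla\xi|^2\le C\tau^{-2}$. We test \eqref{energyj} with $\xi^2$ and drop the nonnegative terms at $s=0$. Let $S:=\limsup_j\int\xi^2m_j$. By \eqref{osc} and \eqref{coercive},
\[
S\le\int\big(\phi\Psi(\sigma)\partial_s\xi^2+\Psi'(\sigma)J\cdot\nabla\xi^2\big)\le C\tau^{3+2\alpha_0}+C\big(\tau^{3+2\alpha_0}S\big)^{1/2}.
\]
So $S\le C\tau^{3+2\alpha_0}$. But \eqref{lower} gives $S\geq c\tau^{3+2\alpha}$. This is a contradiction for $\alpha=\alpha_0/2$ and small $\tau$.
\end{proof}

From now on $\alpha$ is the exponent of Proposition \ref{prop:morrey}.

\begin{corollary}\label{cor:holder}
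For $0\le t'\le t\le T$ and $x,x'\in D$ it holds that
\[
N(t)\le Cr(t)^{-\alpha},\qquad|\rho(t,x)-\rho(t',x')|\le C\Big(\frac{1+|x-x'|+|t-t'|^{1/2}}{r(t)}\Big)^\alpha .
\]
\end{corollary}

\begin{proof}
We have $\omega(1,t-s,z)^2\le C(1+s)r(t)^{-2\alpha}$ for $s\geq0$. The first bound therefore follows from \eqref{pore}.

For $1\le R\le2$, Lemma \ref{lem:geometry}(iii) gives $|\rho(t,x)-\bar\rho_R(t,x)|\le CN(t)$. We compare the means on dyadic scales, using \eqref{avg3} with $n=1$ and Lemma \ref{lem:geometry}(i). This yields
\[
|\rho(t,x)-\bar\rho_R(t,x)|\le C(R/r(t))^\alpha\qquad\text{for }1\le R\le r(t)/2 .
\]
Now let $R=1+|x-x'|+|t-t'|^{1/2}$. Since $\rho$ is bounded, we may assume $R\le r(t)/4$. Then $r(t')\geq r(t)/2$ and $Q_R(t',x')\subset Q_{2R}(t,x)$. Thus \eqref{avg3} also bounds $|\bar\rho_R(t',x')-\bar\rho_{2R}(t,x)|$ by $C(R/r(t))^\alpha$.
\end{proof}

\subsection{The maximum principle and global existence}

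\begin{proposition}\label{prop:max}
If $\delta$ is small enough, then $w_--C\delta^{\alpha/2}\le w\le w_++C\delta^{\alpha/2}$ in $[0,T]\times D$.
\end{proposition}

\begin{proof}
Let $t_i:=(4^i-1)\delta^{-2}$ for $i\geq0$, and let $i_*$ be the first index with $r(t_i)=\eps^{-1}$. We fix $i\le i_*$ with $t_i<T$ and a point $z\in D$, and we write $r:=r(t_i)$.

If $i<i_*$, we consider the times in $[t_i,t_{i+1}]\cap[0,T]$ and put $\zeta:=e^{-\langle(x-z)/r\rangle}$. Here $r=2^i/\delta$ and $t_{i+1}-t_i=3r^2$. If $i=i_*$, we consider the times in $[t_i,T]$ and put $\zeta:=1$. In both cases $\int_D\zeta\le Cr^3$. At these times, Corollary \ref{cor:holder} and \eqref{timeder} give
\begin{equation}\label{wsmall}
[\nabla w]_1+[w_t]_1\le Cr^{-\alpha}.
\end{equation}
Let $c_1$ be a small constant, and let $\delta$ be so small that $n:=c_1r^\alpha\geq1$. With $\bar w:=\sup_Dw(t_i)$ and $\rho_*:=\frac12\min I$ we define
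\[
\xi:=\zeta e^{n(w-\bar w)},\qquad H:=\frac1n\int_{\rho_*}^\rho e^{n(h(s)-\Phi-\bar w)}ds .
\]
Since $c\le h'\le C$ on $[\rho_*,\max I]$, we have $c\,\xi\le n^2\zeta H\le C\xi$. By \eqref{wsmall} and Lemma \ref{lem:geometry}(iii), the weight $\xi$ is moderate. We multiply \eqref{entropy} by $\zeta$ and \eqref{energy} by $\xi$. The terms $\xi\rho v\cdot\nabla w$ cancel, and we are left with
\[
\frac d{dt}\int_D(\zeta H+\xi\cK)+\int_D\xi\cD=\int_D(\cK\,\partial_t\xi+\cR\cdot\nabla\xi)+\frac1n\int_D\xi\rho v\cdot\nabla\log\zeta .
\]
We apply Lemma \ref{lem:weighted} with the weight $\xi$. By \eqref{wsmall}, the first integral on the right is at most $C(c_1+r^{-1})\int_D\xi|\nabla V|^2$. It is absorbed if $c_1$ and $\delta$ are small. The second term vanishes for $i=i_*$. For $i<i_*$ it is at most $\frac12\int_D\xi\cD+Cr^{-2}\int_D\zeta H$.

At time $t_i$ we have $\xi\le\zeta$. Gr\"onwall's lemma therefore gives $\int_D\xi\le Cn^2r^3\le Cr^5$ on the whole time interval. As $\xi$ is moderate and $|D\cap B_1(z)|\geq c$, it follows that $\xi(t,z)\le Cr^5$. Hence
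\[
w(t,z)\le\bar w+Cr^{-\alpha}\log r\le\bar w+Cr^{-\alpha/2}.
\]
Summing over $i\le i_*$ proves the upper bound. For the lower bound we repeat the argument with $\bar w:=\inf_Dw(t_i)$ and
\[
\xi:=\zeta e^{-n(w-\bar w)},\qquad H:=\frac1n\int_\rho^{2\max I}e^{-n(h(s)-\Phi-\bar w)}ds .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
We choose $\delta_0<\beta$ so small that, for every controlled solution with $\delta\le\delta_0$, Corollary \ref{cor:holder} and Proposition \ref{prop:max} give
\[
N\le\beta/2,\qquad w_--\iota/2\le w\le w_++\iota/2 .
\]
The local strong solution is continuous in time with values in $H^2(D)$. It is therefore controlled for a short time, and by these improved bounds it remains controlled as long as it exists. For fixed $\eps$ its $H^2$ norm then stays bounded, while $\rho\geq\min I$ and $\theta\geq\frac12$. So the solution is global. Since $\eps r(t/\eps^2)=r_\eps(t)$, the estimates \eqref{main-max}--\eqref{main-holder} are Proposition \ref{prop:max} and Corollary \ref{cor:holder} in the original variables.
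\end{proof}

\section{Derivation of the macroscopic model}\label{sec:macro}

We return to the original variables. A tilde now denotes the local average of Lemma \ref{lem:geometry}(iv) on the scale $\eps$, which is a function on $\Omega$. For $U\in H_0^1(\Oe)$ we write $|U|_\eps:=\eps\|\nabla U\|_{L^2}$, so that $\|U\|_{L^2}\le C|U|_\eps$. Along a subsequence we have $\chi_{\Oe}\overset{*}{\rightharpoonup}\phi$, and $c\le\phi\le1$ in $\Omega$ by Lemma \ref{lem:geometry}(i).

\subsection{The permeability}

In place of a cell problem we use the following test functions. For $f\in L^2(\Omega)$, the Lax-Milgram lemma gives a unique $W_\eps\in H_0^1(\Oe)^3$ such that, with $q_\eps:=f-\dv W_\eps$,
\begin{equation}\label{corrector}
\eps^2\int_{\Oe}\nabla W_\eps:\nabla U\,dx=\int_{\Oe}q_\eps\dv U\,dx\qquad\text{for all }U\in H_0^1(\Oe)^3 .
\end{equation}
It satisfies $|W_\eps|_\eps+\|\dv W_\eps\|_{L^2}\le C\|f\|_{L^2}$.

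\begin{proposition}\label{prop:K}
There are a subsequence and a symmetric matrix field $c\,\mathbb I\le K\le C\,\mathbb I$ such that for every $f\in L^2(\Omega)$ there is $q\in H^1(\Omega)$ with
\[
\|q_\eps-q\|_{L^2(\Oe)}\to0,\qquad W_\eps\rightharpoonup-K\nabla q\quad\text{in }L^2(\Omega).
\]
The functions $q$ obtained in this way are dense in $H^1(\Omega)$. In the periodic case $Ke_i=\int_{Y_f}W^idy$.
\end{proposition}

\begin{proof}
By \eqref{corrector} and Lemma \ref{lem:geometry}(iv),
\begin{equation}\label{qtilde}
|\nabla\tilde q_\eps(x)|^2\le C\fint_{B_{C\eps}(x)}\eps^2|\nabla W_\eps|^2,\qquad\|q_\eps-\tilde q_\eps\|_{L^2(\Oe)}\le C\eps\|f\|_{L^2}.
\end{equation}
The linear maps $f\mapsto(\tilde q_\eps,W_\eps)\in H^1(\Omega)\times L^2(\Omega)^3$ are thus uniformly bounded. Along a diagonal subsequence they converge weakly for every $f$, to a limit $(q,W)$. Then $\|q_\eps-q\|_{L^2(\Oe)}\to0$, and the definition of $q_\eps$ gives
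\begin{equation}\label{limitq}
\int_\Omega\phi f\xi=\int_\Omega(\phi q\xi-W\cdot\nabla\xi)\qquad\text{for all }\xi\in H^1(\Omega).
\end{equation}
Let $f'$ be a second datum and $\xi\in C_c^\infty(\Omega)$. We take $U=\xi W_\eps'$ in \eqref{corrector}. Since $\dv U$ is bounded in $L^2$, we obtain
\[
\eps^2\int\xi\nabla W_\eps:\nabla W_\eps'\to\int q\dv(\xi W')=-\int\xi W'\cdot\nabla q .
\]
By symmetry, and by \eqref{qtilde} and Lemma \ref{lem:geometry}(ii) for $f'=f$, it follows that
\begin{equation}\label{divcurl}
W'\cdot\nabla q=W\cdot\nabla q',\qquad-W\cdot\nabla q\geq c\big(|W|^2+|\nabla q|^2\big)\qquad\text{a.e. in }\Omega .
\end{equation}
In particular $|W|\le C|\nabla q|$. With \eqref{limitq} we get
\[
\|q\|_{H^1}^2\le C\int_\Omega\phi fq,\qquad\|\phi f\|_{(H^1)'}\le C\|q\|_{H^1}.
\]
Suppose that $l\in H^1(\Omega)'$ annihilates all limits $q$. Choose $f_i\in L^2(\Omega)$ with $\phi f_i\to l$ in $H^1(\Omega)'$, and let $q_i$ be the corresponding limits. Then $\|q_i\|_{H^1}^2\le C\langle\phi f_i-l,q_i\rangle$. Hence $q_i\to0$, and so $l=0$. This proves the density.

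The linear map $q\mapsto W=:\mathcal Wq$ therefore extends continuously to $H^1(\Omega)$, and \eqref{divcurl} remains valid. We define $Ke_i:=-\mathcal Wx_i$. For $q\in H^1(\Omega)$ we have, almost everywhere and for all $\mathbf a\in\mathbb Q^3$,
\[
|\mathcal Wq+K\mathbf a|=|\mathcal W(q-\mathbf a\cdot x)|\le C|\nabla q-\mathbf a| .
\]
Thus $\mathcal Wq=-K\nabla q$. The symmetry and the bounds of $K$ follow from \eqref{divcurl}.

In the periodic case let $W_\eps^i:=W^i(\cdot/\eps)$. Taking $U=\xi W^i_\eps$ in \eqref{corrector} shows that $\eps^2\int\xi\nabla W_\eps:\nabla W_\eps^i$ converges to $-\int\xi\nabla q\cdot\int_{Y_f}W^i$. Testing the rescaled equation \eqref{cell}, whose pressure is $\eps\pi^i(\cdot/\eps)$, with $\xi W_\eps$ shows that the limit is also $\int\xi W\cdot e_i=-\int\xi\nabla q\cdot Ke_i$. This identifies $K$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:darcy}}

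\emph{Compactness.} We add \eqref{energy} and \eqref{entropy} with $f(w)=w$ and integrate over $D$. This gives $\int_0^\infty\int_D|\nabla V|^2\le C\eps^{-3}$. We then integrate the estimate of Proposition \ref{prop:pore} over the times in $(0,T/\eps^2)$ and over the unit neighborhood of $D$. In the original variables, the two results are
\begin{equation}\label{global}
\int_0^\infty|u_\eps|_\eps^2\,dt\le C,\qquad\int_0^T\!\!\int_{\Oe}|\nabla\rho_\eps|^2dxdt\le C(1+T).
\end{equation}
Along a further subsequence, $u_\eps\rightharpoonup u_0$ in $L^2((0,\infty)\times\Omega)$, and $\tilde\rho_\eps\rightharpoonup\rho_0$ in $L^2((0,T),H^1(\Omega))$ for all $T$. The limit $\rho_0$ takes values in $I$. By \eqref{main-holder} and the Arzel\`a-Ascoli argument, $\rho_0$ is H\"older continuous on $[t_0,\infty)\times\Omega$, and $\rho_\eps-\rho_0\to0$ uniformly on $[t_0,T]\times\Oe$ for all $0<t_0<T$. Passing to the limit in \eqref{micro-a} gives \eqref{weak}.

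For $t\geq t_0$, and with $C$ now depending on $t_0$, we get from \eqref{main-N} and \eqref{products}
\begin{equation}\label{small}
\eps\|u_\eps\|_{L^\infty}+\|\theta_\eps-1\|_{L^\infty}\le C\eps^\alpha,\qquad\eps\big\||\nabla\rho_\eps|\,U\big\|_{L^2}\le C\eps^\alpha|U|_\eps\quad\text{for }U\in H_0^1(\Oe).
\end{equation}

\emph{Darcy's law.} Let $\xi\in C_c^\infty((0,\infty)\times\Omega)$, and let $W_\eps,q_\eps,q$ be as in Proposition \ref{prop:K}. We compute the limit of
\[
A_\eps:=\eps^2\iint\xi\rho_\eps\nabla u_\eps:\nabla W_\eps
\]
in two ways. Integrals of quantities depending on $\eps$ are taken over $(0,\infty)\times\Oe$. By \eqref{global} and \eqref{small}, viscous terms in which a derivative falls on $\xi\rho_\eps$ are $O(\eps^\alpha)$.

First we take $U=\xi\rho_\eps u_\eps$ in \eqref{corrector}. Since $q_\eps$ does not depend on time, \eqref{micro-a} gives
\[
A_\eps=\iint q_\eps\rho_\eps(\partial_t\xi+u_\eps\cdot\nabla\xi)+o(1)\to\iint q\rho_0(\phi\,\partial_t\xi+u_0\cdot\nabla\xi)=-\iint\xi\rho_0u_0\cdot\nabla q .
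\]
The last equality is \eqref{weak} with the test function $\xi q$.

Next we test \eqref{micro-b} with $\xi\rho_\eps W_\eps$. By \eqref{micro-a}, the inertial term equals
\[
-\eps^\lambda\iint\rho_\eps^2\,u_\eps\cdot\big(W_\eps\partial_t\xi+u_\eps\cdot\nabla(\xi W_\eps)-\xi W_\eps\dv u_\eps\big)=O(\eps^{\lambda-2+\alpha}).
\]
As $\dv W_\eps$ is bounded in $L^2$, the viscous term is $\mu A_\eps+o(1)$. We may replace $p(\rho_\eps,\theta_\eps)$ by $P(\rho_\eps)$, because their difference is $O(\eps^\alpha)$ uniformly and $\dv(\xi\rho_\eps W_\eps)$ is bounded in $L^1$. With $\Pi'(s):=sP'(s)$ we obtain
\[
\mu A_\eps=\iint\big(\Pi(\rho_\eps)\dv(\xi W_\eps)+\xi\rho_\eps^2\nabla F\cdot W_\eps\big)+o(1)\to-\iint\xi\rho_0\big(\rho_0\nabla F-\nabla P(\rho_0)\big)\cdot K\nabla q .
\]
We compare the two limits and let $q\to x_i$ in $H^1(\Omega)$. This gives $\mu u_0=K(\rho_0\nabla F-\nabla P(\rho_0))$.

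\emph{Uniqueness.} Let $\rho_1,\rho_2$ be weak solutions with the same initial value. Then $\phi(\rho_1-\rho_2)$ has mean value zero, belongs to $H^1((0,T),H^1(\Omega)')$ and vanishes at $t=0$. Let $\psi(t)$ solve the Neumann problem $-\dv(K\nabla\psi)=\phi(\rho_1-\rho_2)$. Testing the difference of the equations with $\psi$ gives
\[
\frac\mu2\frac d{dt}\int_\Omega K\nabla\psi\cdot\nabla\psi+\int_\Omega\phi(\rho_1-\rho_2)\big(\Pi(\rho_1)-\Pi(\rho_2)\big)=\int_\Omega(\rho_1^2-\rho_2^2)K\nabla F\cdot\nabla\psi .
\]
The second integral controls $\|\rho_1-\rho_2\|_{L^2}^2$. Young's inequality and Gr\"onwall's lemma yield $\rho_1=\rho_2$. Hence the convergence holds along the whole subsequence of Proposition \ref{prop:K}, and along the whole sequence in the periodic case.

\emph{Large times.} Since $\mu u_0=-\rho_0K\nabla(h(\rho_0)-F)$ is square integrable on $(0,\infty)\times\Omega$, there are $t_i\to\infty$ with $\nabla(h(\rho_0(t_i))-F)\to0$ in $L^2(\Omega)$. By H\"older continuity we may assume that $\rho_0(t_i)\to\rho_\infty$ uniformly. Then $h(\rho_\infty)-F$ is constant. We use Lemma \ref{lem:energy} with $H=\int_{\rho_\infty}^\rho(h(s)-h(\rho_\infty))ds$, which is comparable to $|\rho-\rho_\infty|^2$. The integral of $H+\cK$ does not increase, and therefore
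\[
\limsup_{\eps\to0}\ \sup_{t\geq t_i}\|\rho_\eps(t)-\rho_\infty\|_{L^2(\Oe)}\le C\|\rho_0(t_i)-\rho_\infty\|_{L^2(\Omega)}\to0\qquad\text{as }i\to\infty .
\]
By \eqref{main-holder} and Lemma \ref{lem:geometry}(i), the left-hand side also tends to zero with $L^\infty$ in place of $L^2$. It follows that $\rho_0(t)\to\rho_\infty$ uniformly as $t\to\infty$, and that $\rho_\eps-\rho_0\to0$ uniformly on $[t_0,\infty)\times\Oe$. \qed

\appendix
\section{Auxiliary results}\label{sec:app}

\subsection{Inequalities in the pore space}

Let $D=\eps^{-1}\Oe$. By (G1) and the implicit function theorem, there is $r_0\in(0,1)$, depending only on $\Lambda$, with the following properties. Every point of $\partial D$ has interior and exterior tangent balls of radius $r_0$. Moreover, $D$ is covered, with bounded overlap, by uniformly Lipschitz \emph{patches} of diameter at most one, such that each set $D\cap B_{r_0}(x)$ with $x\in\overline D$ lies in a patch. A patch is a ball in $D$, or the part of a cylinder lying above a $C^4$ piece of $\partial D$.

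Fix $0\le\varphi\in C_c^\infty(B_{\Lambda+2})$ with $\varphi=1$ on $B_{\Lambda+1}$. For $f\in L^2(D)$ and $x\in\eps^{-1}\Omega$, let $\tilde f(x)$ be the mean of $f$ over $D$ with the weight $\varphi(x-\cdot)$.

\begin{lemma}\label{lem:geometry}
The following hold, with constants depending only on $\Omega$ and $\Lambda$.
\begin{enumerate}[label=(\roman*)]
\item $|D\cap B_{\Lambda+1}(x)|\geq c$ for $x\in\eps^{-1}\Omega$, and $|D\cap B_R(z)|\geq cR^3$ for $z\in D$ and $R\le\eps^{-1}$.
\item $\|U\|_{L^2(B_1(z))}\le C\|\nabla U\|_{L^2(B_{\Lambda+3}(z))}$ for $U\in H_0^1(D)$ and $z\in\R^3$.
\item $|f(x)-f(y)|\le C(1+|x-y|)[\nabla f]_1$ for $f\in H^2(D)$ and $x,y\in D$.
\item $|\nabla\tilde f(x)|+\|f-\tilde f\|_{L^2(D\cap B_1(x))}\le C\|\nabla f\|_{H^{-1}(D\cap B_C(x))}$ for $f\in L^2(D)$ and $x\in\eps^{-1}\Omega$.
\item $\inf_{a\in\R}\|f-a\|_{L^2(D\cap B_R(z))}\le CR\|\nabla f\|_{L^2(D\cap B_{CR}(z))}$ for $f\in H^1(D)$, $z\in D$ and $R\geq1$.
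\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from (G2), the interior balls and the Lipschitz character of $\Omega$. If $B_1(z)$ meets $D$, then $B_{\Lambda+3}(z)$ contains an exterior ball, on which $U$ vanishes. This gives (ii).

By (G3), two points $x,y\in D$ are linked by a chain of at most $C(1+|x-y|)$ patches, in which consecutive patches overlap in measure at least $c$. Morrey's inequality on each patch gives (iii). On each patch we also have Ne\v{c}as' inequality $\inf_a\|f-a\|_{L^2}\le C\|\nabla f\|_{H^{-1}}$. Along the chains it yields
\[
\inf_a\|f-a\|_{L^2(D\cap B_{\Lambda+3}(x))}\le C\|\nabla f\|_{H^{-1}(D\cap B_C(x))}.
\]
Since $f\mapsto\tilde f$ preserves constants, this implies (iv). Finally, (v) follows from (iv) and the corresponding inequality for $\tilde f$ in the Lipschitz domain $\eps^{-1}\Omega$, which is invariant under scaling.
\end{proof}

\begin{lemma}\label{lem:weighted}
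The following hold for every moderate weight, with constants depending only on $\Lambda,\mu,\eta$. We have $\|U\|_1\le C\|\nabla U\|_0$ for $U\in H_0^1(D)$. For arbitrary functions we have $\|f\|_{L^\infty}\le C[f]_2$, $\|f\|_2^2\le C\|f\|_1\|f\|_3$ and
\begin{equation}\label{products}
\begin{gathered}
\|fg\|_0\le C[f]_1\|g\|_1,\qquad\|fg\|_0\le C[f]_0\|g\|_2,\qquad\|fg\|_m\le C[f]_2\|g\|_m\quad(m\le2),\\
\int_D\zeta|f||g|^2\le C[f]_0\|g\|_1^2 .
\end{gathered}
\end{equation}
For $U\in H^2\cap H_0^1(D)$ we have $\|U\|_2\le C(\|\cL U\|_0+\|U\|_1)$, and likewise for $\Delta$. For $m=0,1$, $U\in H^{m+2}\cap H_0^1(D)$ and $q\in H^{m+1}(D)$ we have
\begin{equation}\label{stokes}
\|U\|_{m+2}+\|\nabla q\|_m\le C\big(\|-\cL U+\nabla q\|_m+\|\dv U\|_{m+1}+\|U\|_1\big).
\end{equation}
\end{lemma}

\begin{proof}
Each inequality has an unweighted local version with a uniform constant. These are Lemma \ref{lem:geometry}(ii), the embeddings $H^1\subset L^6$ and $H^2\subset L^\infty$ and interpolation on the patches, and the local interior and boundary estimates for the Laplace, Lam\'e and Stokes systems \cite{ADN}. For the last one we write $-\cL U+\nabla q=-\mu\Delta U+\nabla(q-\mu'\dv U)$, subtract the local mean of the pressure, and bound its $L^2$ norm by Ne\v{c}as' inequality. A moderate weight is comparable to a constant on every subset of $D$ of bounded diameter. We multiply the local inequalities by these constants and sum.
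\end{proof}

\subsection{The theorem of Nash and Moser}

We use the following classical result. See \cite{Nash,Moser} for $\phi=1$, and \cite{PE,Sturm} for a time-independent weight.

\begin{theorem}\label{thm:nash}
Let $c_0\in(0,1)$. Let $\phi=\phi(y)$ be measurable with $c_0\le\phi\le1$, and let $A=A(s,y)$ be measurable and symmetric with $c_0\mathbb I\le A\le c_0^{-1}\mathbb I$. There are $\alpha_0\in(0,1)$ and $C$, depending only on $c_0$, such that every weak solution of $\phi\,\partial_s\sigma=\dv(A\nabla\sigma)$ with $\sigma,\nabla\sigma\in L^2(Q_{2R})$ satisfies
\[
|\sigma(s,y)-\sigma(s',y')|\le C\Big(\frac{|y-y'|+|s-s'|^{1/2}}R\Big)^{\alpha_0}\Big(\fint_{Q_{2R}}\sigma^2\Big)^{1/2}\qquad\text{for }(s,y),(s',y')\in Q_R .
\]
\end{theorem}

\end{document}
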